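\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Sbar}{\overline{S}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title{Symplectic classes on products of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li's symplectic cone conjecture predicts that a class on a minimal K\"ahler surface of general type with $p_g>0$ is symplectic whenever it has positive square and pairs nontrivially with the canonical class. We study products of two curves of arbitrary genera $g,h\geq 2$. We prove the prediction for all very general classes that give the two factors areas of the same sign. When the areas have opposite signs, we prove it for all very general classes whose square exceeds an explicit quadratic bound. In these ranges, the symplectic classes form an open set of full measure and include almost all integral classes.
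\end{abstract}

\maketitle

\section{Introduction}

Fix a closed, oriented, smooth 4-manifold $X$. The classes of symplectic forms inducing the orientation make up an open cone $\cC\subset H^2(X;\RR)$, called the {\it symplectic cone}. It is invariant under $\alpha\mapsto-\alpha$ and under orientation-preserving diffeomorphisms. Li and Liu determined $\cC$ for symplectic manifolds with $b^+=1$, where wall-crossing supplies many pseudoholomorphic curves \cite{LL}. Much less is known when $b^+>1$.

Suppose that $X$ is a minimal K\"ahler surface of general type with $p_g>0$ and canonical class $K$. Its only Seiberg--Witten basic classes are $\pm K$ \cite{FM}, so the work of Taubes \cite{T1,T2} implies that $K\cdot\alpha\neq0$ for every $\alpha\in\cC$. Li asked whether this is the only constraint \cite{Li}. The affirmative answer is known as the symplectic cone conjecture.

\begin{question}[Li]\label{q:Li}
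Is $\cC=\{\alpha:\alpha^2>0,\ K\cdot\alpha\neq0\}$?
\end{question}

We answer this question on a large part of the cone for every product of two curves of genus at least two. We do not prove the whole conjecture for these manifolds. Section \ref{sub:open} describes exactly which classes are left out.

\subsection{Classes on a product}

From now on, $X=\Sigma\times\Sigma'$, where $\Sigma$ and $\Sigma'$ are closed, oriented surfaces of genera $g,h\geq2$. Put $p=g-1$ and $q=h-1$. Using the K\"unneth formula, write a class as $\alpha=(a,b,\phi)$, where
\[a=\alpha(\Sigma\times pt),\qquad b=\alpha(pt\times\Sigma'),\qquad \phi\in H^1(\Sigma;\RR)\otimes H^1(\Sigma';\RR).\]
We call $a$ and $b$ the {\it areas} of $\alpha$. In this notation
\[\alpha^2=2ab+\phi^2,\qquad K\cdot\alpha=2(qa+pb).\]
The quadratic form $\phi^2$ has signature $(2gh,2gh)$.

\begin{definition}
The {\it mixed periods} of $\alpha$ are the $4gh$ numbers $\phi(c\times d)$, where $c$ and $d$ run through bases of $H_1(\Sigma;\ZZ)$ and $H_1(\Sigma';\ZZ)$. We say that $\alpha$, or $\phi$, is {\it very general} if these numbers are algebraically independent over $\QQ$.
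\end{definition}

This condition does not depend on the bases or on the areas. It holds outside a countable union of algebraic hypersurfaces.

\subsection{Main theorem}

After changing the sign of $\alpha$, we may assume that $K\cdot\alpha>0$. Then at least one area is positive. Define
\[\Theta(a,b)=\begin{cases}0&\text{if }a,b>0,\\ 2qa^2/p&\text{if }a\leq0,\\ 2pb^2/q&\text{if }b\leq0.\end{cases}\]

\begin{theorem}\label{thm:main}
Let $g,h\geq2$ and let $\alpha=(a,b,\phi)$ be a very general class on $X$. If
\[K\cdot\alpha>0\qquad\text{and}\qquad\alpha^2>\Theta(a,b),\]
then $\alpha$ is represented by a symplectic form.
\end{theorem}

For nonnegative areas, these are exactly the inequalities in Question \ref{q:Li}. The theorem also shows that every pair of areas allowed by $K\cdot\alpha>0$ occurs, including those with one negative entry. For example, when $g=h$, a very general class with $a<0<a+b$ is symplectic as soon as $\alpha^2>2a^2$.

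Let $\cU$ be the open cone defined by the two inequalities in the theorem. Since $\cC$ is open, we also obtain information about integral classes.

\begin{corollary}\label{cor:density}
The set $\cC\cap\cU$ is open, dense and of full measure in $\cU$. Fix a norm on $H^2(X;\RR)$. Among the integral classes in $\cU$ of norm at most $R$, the proportion that are symplectic tends to $1$ as $R\to\infty$.
\end{corollary}

\subsection{Adapted forms}

The proof reduces the theorem to constructing forms of small volume that contain a grid of tori in good position.

A {\it marking} of $X$ consists of oriented simple closed curves $c_i,c_i^*\subset\Sigma$ for $0\leq i\leq p$ and $d_j,d_j^*\subset\Sigma'$ for $0\leq j\leq q$. They are pairwise disjoint, except that each curve meets its starred partner transversely in one point, with
\[c_i\cdot c_i^*=1,\qquad d_j\cdot d_j^*=-1.\]
The tori $T_{ij}=c_i\times d_j$ are pairwise disjoint and have trivial normal bundles.

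Let $x_i,x_i^*$ and $y_j,y_j^*$ be the bases of first cohomology that are dual to these curves under evaluation. We call $\phi$ {\it split} if
\[\phi=\phi_{M,N}:=\sum_{i,j}\left(M_{ij}\,x_i\wedge y_j+N_{ij}\,x_i^*\wedge y_j^*\right)\]
for some real $g\times h$ matrices $M,N$. Equivalently, $\phi$ vanishes on all $c_i\times d_j^*$ and all $c_i^*\times d_j$. Our signs give
\[PD(T_{ij})=x_i^*\wedge y_j^*,\qquad \phi_{M,N}^2=2\tr(MN^T).\]

\begin{definition}
A symplectic form $\omega$ inducing the orientation of $X$ is {\it adapted} if there is a marking such that
\begin{enumerate}
\item $[\omega]=(a,b,\phi_{M,N})$ for some $M,N$,
\item the restriction of $\omega$ to each $T_{ij}$ is everywhere nonnegative or everywhere nonpositive, and
\item some row of $M$, and some column of $M$, has at most one nonzero entry.
\end{enumerate}
\end{definition}

Exchanging the factors of $X$ preserves this notion, since we can restore the sign convention by reversing the starred curves.

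\begin{theorem}\label{thm:transfer}
Let $\omega$ be an adapted form with areas $a,b$. Then every very general class $\alpha$ with the same areas and with $\alpha^2>[\omega]^2$ is symplectic.
\end{theorem}

In Sections \ref{sec:model} and \ref{sec:diagonal} we construct adapted forms whose squares approach $\Theta(a,b)$. Sections \ref{sec:inflate} and \ref{sec:orbits} prove Theorem \ref{thm:transfer}. The main point is that inflation along the grid reaches every generic orbit of $\Sp(2g,\RR)\times\Sp(2h,\RR)$ with larger square. Only the integral points of this group come from diffeomorphisms, and Ratner's theorem bridges the difference.

\subsection{Earlier work}

Symplectic cones with $b^+>1$ have been studied by Geiges for $T^2$-bundles over $T^2$ \cite{Geiges}, by Dorfmeister and Li for products of a torus and a surface \cite{DL}, and by Friedl and Vidussi for manifolds with free circle actions \cite{FV}. All of these have $K^2=0$. On surfaces of general type, one obtains symplectic classes from forms that tame a complex structure (see \cite{LN} for a recent study) and from inflation along curves of negative square \cite{LU}. A form taming a product complex structure has both areas positive.

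Several known techniques enter our proof. Inflation is due to Lalonde and McDuff \cite{LM}, and the perturbation that makes an essential Lagrangian surface symplectic is due to Gompf \cite{Gompf}. In Section \ref{sec:model} we build a 2-form from closed 1-forms whose wedge products have a pointwise sign. Lambert-Cole uses this device near the central surface of a trisection \cite{LC}. Combining Ratner's theorem with an open, invariant condition on periods goes back to Kapovich \cite{Kapovich} and Verbitsky \cite{Verbitsky}, and Entov and Verbitsky applied it to symplectic packings \cite{EV}. The linear algebra in Proposition \ref{prop:spectrum} is the pole assignment argument of control theory \cite{Wonham}.

\subsection{Which classes are left out?}\label{sub:open}

Two parts of Question \ref{q:Li} are not covered. The first is a closed subset of $\cU$ of measure zero. It may contain rational classes, whose orbits under diffeomorphisms are discrete.

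\begin{question}
Is every rational class in $\cU$ symplectic, for all $g,h\geq2$?
\end{question}

The second is the region where one area is negative and $0<\alpha^2\leq\Theta(a,b)$. We create negative area by inflating along a surface of positive square, and $\Theta$ measures the volume that this adds. We make no claim that the constant in $\Theta$ is optimal.

\begin{question}
Suppose that $a<0<qa+pb$. Are there symplectic forms with areas $a,b$ and arbitrarily small volume?
\end{question}

\section{A model}\label{sec:model}

We first treat positive areas, by working out a linear example and transplanting it to one handle of each factor.

\subsection{The 4-torus}

Take coordinates $(s,s^*)$ and $(t,t^*)$ on two copies of $\RR^2/\ZZ^2$, oriented by $ds\wedge ds^*$ and $dt^*\wedge dt$. The form
\[(a\,ds+b\,dt^*)\wedge(ds^*+dt)\]
has areas $a$ and $b$, but it is decomposable and so has square zero. If $a,b>0$, adding any positive multiple of the product form makes it symplectic. Thus the areas impose no lower bound on the volume.

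\subsection{Higher genus}

The same calculation works when the coordinate 1-forms are replaced by closed 1-forms whose wedge products have the same signs.

\begin{proposition}\label{prop:positive}
For any $a,b>0$, there are adapted forms on $X$ with areas $a,b$ and arbitrarily small square.
\end{proposition}

\begin{proof}
Fix a marking. Represent $x_0$ and $x_0^*$ by bump 1-forms $u$ and $u^*$ in the normal coordinates of narrow annuli about $c_0^*$ and $c_0$, respectively. Using product coordinates at the crossing, we can arrange that $u\wedge u^*\geq0$ and $u|_{c_0}\geq0$. The form $u$ restricts to zero on $c_i$ for $i\neq0$, and $u^*$ restricts to zero on every $c_i$. Choose $v,v^*$ representing $y_0,y_0^*$ in the same way. Our sign convention gives $v^*\wedge v\geq0$.

Let $\mu,\mu'$ be area forms of total area $1$ on $\Sigma,\Sigma'$. For $0<\epsilon<\min(a,b)$, put $a'=a-\epsilon$ and $b'=b-\epsilon$, and define
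\[\omega=\epsilon(\mu+\mu')+(a'u+b'v^*)\wedge(u^*+v).\]
This form is closed and has areas $a,b$. Moreover
\[\omega\wedge\omega=2\epsilon^2\,\mu\wedge\mu'+2\epsilon\left(a'\,u\wedge u^*\wedge\mu'+b'\,\mu\wedge v^*\wedge v\right)>0,\]
so $\omega$ is symplectic and $[\omega]^2=2\epsilon(a+b-\epsilon)$.

The mixed part of $[\omega]$ is $a'x_0\wedge y_0-b'x_0^*\wedge y_0^*$. It is split, and $M$ has a single nonzero entry. The restriction of $\omega$ to $T_{00}$ is $a'u\wedge v\geq0$, and its restriction to every other $T_{ij}$ is zero.
\end{proof}

\section{Genus two setup}\label{sec:diagonal}

To obtain a negative area, we work on a product of two surfaces of genus two and then pass to a cover.

Let $S$ be a closed, oriented hyperbolic surface of genus two with area form $\mu$, and let $\Sbar$ be $S$ with the opposite orientation. Let $\mu_1,\mu_2$ be the pullbacks of $\mu$ under the two projections of $S\times\Sbar$. Then
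\[\Omega=\mu_1-\mu_2\]
is a symplectic form inducing the orientation, and both of its areas equal $4\pi$. It restricts to zero on any product of two curves. Fix simple closed curves $A_1,B_1,A_2,B_2\subset S$, disjoint except that $A_i$ meets $B_i$ transversely in one point.

\subsection{A Thom form for the diagonal}

The diagonal is Lagrangian for $\Omega$ and has self-intersection $2$ in $S\times\Sbar$.

\begin{lemma}\label{lem:tau}
There is a closed 2-form $\tau$, supported in any given neighborhood of the diagonal, such that
\begin{enumerate}
\item $\tau\wedge\Omega=0$ and $\tau\wedge\tau\geq0$,
\item $[\tau]$ has areas $-1,1$ and square $2$,
\item $[\tau]$ vanishes on all $A_i\times A_j$ and all $B_i\times B_j$, and
\item the restriction of $\tau$ to $A_i\times B_j$ is zero if $i\neq j$, and does not change sign if $i=j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write a nonzero tangent vector to $S$ as $r\xi$, with $|\xi|=1$. For small $r_0$, the map
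\[r\xi\longmapsto\left(\exp(-r\xi),\exp(r\xi)\right)\]
identifies the disk bundle $\{r<r_0\}\subset TS$ with a neighborhood of the diagonal. Let $e_1,e_2,\theta$ be the canonical coframe on the unit tangent bundle, where $\theta$ is the connection form. Its structure equations are
\[de_1=\theta\wedge e_2,\qquad de_2=-\theta\wedge e_1,\qquad d\theta=e_1\wedge e_2.\]
The Jacobi equation gives
\begin{align*}
\mu_1&=(e_1-dr)\wedge(\cosh r\;e_2-\sinh r\;\theta),\\
\mu_2&=(e_1+dr)\wedge(\cosh r\;e_2+\sinh r\;\theta),
\end{align*}
and therefore
\[\Omega=-2\sinh r\;e_1\wedge\theta-2\cosh r\;dr\wedge e_2.\]

Choose a nonincreasing function $f(r)$ that equals $1/2\pi$ near $0$ and vanishes near $r_0$. Set
\[\tau=d(f\theta)=f'\,dr\wedge\theta+f\,e_1\wedge e_2.\]
Near the zero section this is the pullback of $\mu/2\pi$, so $\tau$ extends to a smooth closed form on $S\times\Sbar$. Each term of $\tau$ shares a factor with each term of $\Omega$, so $\tau\wedge\Omega=0$. In addition,
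\[\tau\wedge\tau=2ff'\,dr\wedge\theta\wedge e_1\wedge e_2,\qquad
\Omega\wedge\Omega=-8\sinh r\cosh r\;dr\wedge\theta\wedge e_1\wedge e_2.\]
Since $ff'\leq0$, this proves (1).

When either point of a pair travels once positively around the other in $S$, the vector $\xi$ turns once positively. By Stokes' theorem, $\tau$ integrates to $-2\pi f(0)=-1$ over both $S\times pt$ and $pt\times S$. Hence it integrates to $1$ over $pt\times\Sbar$. Its integral over a fiber of the disk bundle is also $\pm1$, so up to sign $[\tau]$ is Poincar\'e dual to the diagonal. It follows that $[\tau]^2=2$ and that $[\tau](c\times d)=\pm\, c\cdot d$ for closed curves $c,d$. This proves (2) and (3).

If $i\neq j$, then $A_i\times B_j$ misses the diagonal, and so it misses the support of $\tau$ for small $r_0$. For $i=j$, write
\[\tau=\frac{f'}{r}\,\nu+f\,\kappa,\qquad \nu=r\,dr\wedge\theta,\qquad\kappa=e_1\wedge e_2.\]
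The forms $\nu$ and $\kappa$ are the vertical and horizontal area forms of $TS$, and both are smooth across the zero section. The torus $A_i\times B_i$ meets the diagonal in one point. Let $\xi_1,\xi_2$ be tangent to $A_i,B_i$ there. The vector $(\xi_1,0)$ has horizontal part $\xi_1/2$ and vertical part $-\xi_1/2$, while both parts of $(0,\xi_2)$ equal $\xi_2/2$. On this pair of vectors,
\[\kappa=\tfrac14\mu(\xi_1,\xi_2)\neq0,\qquad \nu=-\tfrac14\mu(\xi_1,\xi_2).\]
For small $r_0$, the restrictions of $\kappa$ and $-\nu$ therefore have the same constant sign on $(A_i\times B_i)\cap\{r<r_0\}$. Since $f\geq0$ and $f'\leq0$, this proves (4).
\end{proof}

\subsection{A section that avoids the diagonal}

The next form increases the second area without interacting with $\tau$.

\begin{lemma}\label{lem:eta}
There is a closed 2-form $\eta$, with support disjoint from the diagonal and from $S\times(B_1\cup B_2)$, such that
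\begin{enumerate}
\item $\eta\wedge\eta=0$ and $\eta\wedge\Omega\geq0$,
\item $[\eta]$ has areas $0,1$, and
\item $[\eta]$ vanishes on all $A_i\times A_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a closed annulus $R$ parallel to $B_2$ and disjoint from $B_1\cup B_2$. Give it coordinates $(\vartheta,z)\in\RR/\ZZ\times[-1,1]$ that are positively oriented for $\Sbar$. The classes of $A_1,A_2,B_2$ are part of a basis of $H_1(S;\ZZ)$. Hence there is a smooth map $k:S\to\RR/\ZZ$ that has degree zero on $A_1$ and $A_2$ and equals $\vartheta+\frac12$ on $R$. Define
\[\Psi:S\times R\longrightarrow\RR/\ZZ\times[-1,1],\qquad\Psi(w_1,w_2)=\left(\vartheta(w_2)-k(w_1),\,z(w_2)\right).\]
Let $\beta\geq0$ be a function of integral $1$, supported in a small disk about $(0,0)$. Set
\[\eta=(\beta\circ\Psi)\,(d\vartheta-dk)\wedge dz\]
and extend by zero. On the diagonal the first coordinate of $\Psi$ is $\frac12$, so the support is as claimed.

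The form $\eta$ is pulled back from a surface, so it is closed and has square zero. Since $\eta\wedge\mu_2=0$, we have
\[\eta\wedge\Omega=(\beta\circ\Psi)\,\mu_1\wedge d\vartheta\wedge dz\geq0.\]
It vanishes on $S\times\{w_2\}$ for $w_2\notin R$ and integrates to $1$ over $pt\times\Sbar$. Finally, its restriction to $A_i\times A_j$ is $-(\beta\circ\Psi)\,dk\wedge dz$. Integrating first over $A_i$ gives a multiple of the degree of $k|_{A_i}$, which is zero.
\end{proof}

\subsection{Passing to covers}

\begin{proposition}\label{prop:negative}
Suppose that $a\leq0<qa+pb$. Then there are adapted forms on $X$ with areas $a,b$ and square arbitrarily close to $2qa^2/p$.
\end{proposition}

\begin{proof}
Choose $\eta$ as in Lemma \ref{lem:eta}, and then choose $\tau$ as in Lemma \ref{lem:tau} with support disjoint from that of $\eta$. For small $\epsilon>0$, the numbers
\[t=\epsilon-\frac ap,\qquad s=\frac ap+\frac bq-2\epsilon\]
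are positive. The closed form
\[\omega_S=\frac{\epsilon}{4\pi}\Omega+t\tau+s\eta\]
is symplectic, because
\[\omega_S\wedge\omega_S=\Big(\frac{\epsilon}{4\pi}\Big)^2\Omega\wedge\Omega+t^2\,\tau\wedge\tau+\frac{\epsilon s}{2\pi}\,\Omega\wedge\eta>0.\]
Its areas are $\epsilon-t=a/p$ and $\epsilon+t+s=b/q$, and $[\omega_S]^2=2(\epsilon^2+t^2+\epsilon s)$.

Realize $\Sigma$ as the $p$-fold cyclic cover of $S$ for the homomorphism $H_1(S;\ZZ)\to\ZZ/p$ that sends $A_1$ to $1$ and the other three curves to $0$. Let $c_0$ be the preimage of $A_1$, which is connected, and let $c_0^*$ be one lift of $B_1$. The union $A_2\cup B_2$ lifts to $p$ disjoint copies, which we label $c_i\cup c_i^*$ for $1\leq i\leq p$, with $c_i$ over $A_2$.

Similarly, realize $\Sigma'$ as the $q$-fold cyclic cover of $\Sbar$ for the homomorphism that sends $B_2$ to $1$ and the other three curves to $0$. Let $d_0$ be the preimage of $B_2$ and let $d_0^*$ be one lift of $A_2$. For $1\leq j\leq q$, let $d_j\cup d_j^*$ be the lifts of $B_1\cup A_1$, with $d_j$ over $B_1$. Suitably oriented, these curves form a marking.

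Let $\omega$ be the pullback of $\omega_S$ to $X$. It has areas $a,b$, and
\[[\omega]^2=2pq(\epsilon^2+t^2+\epsilon s)\longrightarrow 2qa^2/p\qquad\text{as }\epsilon\to0.\]
It remains to check that $\omega$ is adapted. Each $c_i\times d_j^*$ covers some $A_k\times A_l$, and each $c_i^*\times d_j$ covers some $B_k\times B_l$. The classes of $\Omega,\tau,\eta$ vanish on these tori, so the mixed part of $[\omega]$ is split.

Each $T_{ij}$ covers some $A_k\times B_l$, on which $\omega_S$ restricts to $t\tau$. Thus $\omega|_{T_{ij}}$ does not change sign. For $i,j\geq1$, the torus $T_{ij}$ covers $A_2\times B_1$, and so $M_{ij}=0$. In particular, row $1$ and column $1$ of $M$ each have at most one nonzero entry.
\end{proof}

\section{Inflating the form}\label{sec:inflate}

In this section, $\omega$ is an adapted form with class $(a,b,\phi_{M^0,N^0})$ for a fixed marking.

\subsection{Inflation along the grid}

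We can change $M^0$ by a small amount and then change $N^0$ by an arbitrarily large amount, subject only to sign conditions.

\begin{lemma}\label{lem:inflate}
There is a $\delta>0$ such that $(a,b,\phi_{M,N})$ is symplectic whenever
\begin{enumerate}
\item $|M_{ij}-M^0_{ij}|<\delta$ for all $i,j$,
\item $M^0_{ij}(M_{ij}-M^0_{ij})>0$ for all $i,j$ with $M^0_{ij}\neq0$, and
\item $M_{ij}(N_{ij}-N^0_{ij})\geq0$ for all $i,j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since the curves $c_k$ are disjoint, we can represent $x_i$ by a closed 1-form $u_i$ whose restriction to $c_i$ is positive and whose restriction to every other $c_k$ is zero. Choose $v_j$ representing $y_j$ in the same way. For small $\delta$, condition (1) implies that
\[\omega'=\omega+\sum_{i,j}(M_{ij}-M^0_{ij})\,u_i\wedge v_j\]
is symplectic. Only the $(i,j)$ term of the sum contributes on $T_{ij}$. If $M^0_{ij}=0$, then $\omega|_{T_{ij}}=0$, because this restriction does not change sign. Together with (2), this shows that $T_{ij}$ is symplectic for $\omega'$ when $M_{ij}\neq0$ and Lagrangian when $M_{ij}=0$.

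Take disjoint standard neighborhoods $T_{ij}\times D^2$, as given by the symplectic and Lagrangian neighborhood theorems \cite[Chapter 3]{MS}. Let $\rho_{ij}$ be the pullback of a nonnegative, compactly supported 2-form of integral $1$ on the open disk $D^2$. Then $\rho_{ij}\wedge\rho_{ij}=0$.

In the symplectic case, $\omega'$ is a product form on the neighborhood. Hence $\rho_{ij}\wedge\omega'\geq0$ and $[\rho_{ij}]=\operatorname{sign}(M_{ij})\,x_i^*\wedge y_j^*$. In the Lagrangian case, $\omega'=dz_1\wedge d\theta_1+dz_2\wedge d\theta_2$, where $z_1,z_2$ are coordinates on $D^2$. Hence $\rho_{ij}\wedge\omega'=0$ and $[\rho_{ij}]=\pm\,x_i^*\wedge y_j^*$.

Define $s_{ij}$ by $s_{ij}[\rho_{ij}]=(N_{ij}-N^0_{ij})\,x_i^*\wedge y_j^*$. By (3), we have $s_{ij}\geq0$ in the symplectic case. Consequently
\[\Big(\omega'+\sum s_{ij}\rho_{ij}\Big)^2=\omega'\wedge\omega'+2\sum s_{ij}\,\rho_{ij}\wedge\omega'>0,\]
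and $\omega'+\sum s_{ij}\rho_{ij}$ has the required class.
\end{proof}

\subsection{Prescribing the characteristic polynomial}

Inflation along the Lagrangian tori does not change the volume. It does change the eigenvalues of $MN^T$, and one column of the grid is enough to control all of them.

\begin{proposition}\label{prop:spectrum}
Suppose that $g\leq h$. Let $\chi$ be a monic real polynomial of degree $g$ whose roots have sum $\lambda>\tr(M^0(N^0)^T)$. Then there are matrices $M,N$ such that $(a,b,\phi_{M,N})$ is symplectic and $MN^T$ has characteristic polynomial $\chi$.
\end{proposition}

\begin{proof}
After renumbering the curves, we may assume that $M^0_{i0}=0$ for $i\geq1$. Since $p\leq q$, we can choose
\[M=\begin{pmatrix}M_{00}&*\\0&M'\end{pmatrix}\]
satisfying conditions (1) and (2) of Lemma \ref{lem:inflate}, where $M_{00}\neq0$ and the $p\times q$ block $M'$ has rank $p$. We take $M$ close enough to $M^0$ that $\tr(M(N^0)^T)<\lambda$.

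For any $N$, write
\[MN^T=\begin{pmatrix}e&w^T\\v&E\end{pmatrix},\qquad e\in\RR,\quad v,w\in\RR^p.\]
Let $N'$ be obtained from $N$ by deleting column $0$. Then $(v\ \ E)=M'(N')^T$. The entry $N_{00}$ affects only $e$, and for $i\geq1$ the entry $N_{i0}$ affects only $w_i$. In each case the coefficient is $M_{00}$. Starting from $N=N^0$, we make three changes, each of which respects condition (3).

First, since $M'$ has rank $p$, the linear map $N'\mapsto(v\ \ E)$ is surjective. Therefore
\[\det(v,Ev,\dots,E^{p-1}v)\]
is a nonzero polynomial in $N'$. The changes of $N'$ allowed by (3) form a cone with nonempty interior. By an arbitrarily small allowed change, we can make this determinant nonzero while keeping $\tr(MN^T)<\lambda$.

Second, increase $M_{00}N_{00}$ until $\tr(MN^T)=\lambda$. This does not change $v$ or $E$.

Third, condition (3) places no restriction on $N_{i0}$ for $i\geq1$, because $M_{i0}=0$. We may therefore prescribe $w$ freely. We have
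\[\det(z-MN^T)=(z-e)\det(z-E)-w^T\adj(z-E)\,v.\]
The first term agrees with $\chi$ in degrees $p+1$ and $p$, and the second has degree less than $p$. If the second term vanishes identically, then expanding $w^T(z-E)^{-1}v$ at infinity gives $w^TE^kv=0$ for all $k\geq0$, so $w=0$. Thus $w\mapsto w^T\adj(z-E)v$ is an isomorphism from $\RR^p$ to the space of polynomials of degree less than $p$. For a suitable $w$, the determinant equals $\chi$.
\end{proof}

\section{Orbits of mixed classes}\label{sec:orbits}

In the first two subsections we assume that $g\leq h$. Let $V=H_1(\Sigma;\RR)$ and $V'=H_1(\Sigma';\RR)$, with their intersection forms. Put $G=\Sp(V)\times\Sp(V')$ and let $\Gamma\subset G$ be the subgroup of integral points. The natural action of $G$ on mixed classes preserves $\phi^2$. Each element of $\Gamma$ is induced by a product of orientation-preserving diffeomorphisms. Hence, for fixed $a$ and $b$, the set of $\phi$ with $(a,b,\phi)\in\cC$ is open and $\Gamma$-invariant.

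\subsection{Real orbits}

Given $\phi$, define linear maps $F_\phi:V\to V'$ and $P_\phi:V\to V$ by
\[F_\phi v\cdot v'=\phi(v\times v'),\qquad P_\phi v\cdot w=-F_\phi v\cdot F_\phi w.\]
An element $(\gamma,\gamma')\in G$ replaces $F_\phi$ by $\gamma'F_\phi\gamma^{-1}$ and $P_\phi$ by $\gamma P_\phi\gamma^{-1}$. The bilinear form $(z-P_\phi)v\cdot w$ is alternating. Taking its Pfaffian shows that
\[\det(z-P_\phi)=\chi_\phi(z)^2\]
for a monic polynomial $\chi_\phi$ of degree $g$, whose coefficients are rational polynomials in the mixed periods. We call $\phi$ {\it regular} if $\chi_\phi$ has $g$ distinct nonzero complex roots.

For $\phi=\phi_{M,N}$, we have $F_\phi c_i=\sum_jM_{ij}d_j^*$ and $F_\phi c_i^*=-\sum_jN_{ij}d_j$. It follows that
\[P_\phi c_i=\sum_k(MN^T)_{ik}\,c_k,\qquad P_\phi c_k^*=\sum_i(MN^T)_{ik}\,c_i^*.\]
So $\chi_\phi$ is the characteristic polynomial of $MN^T$. In particular, every monic real polynomial of degree $g$ arises from a split class. The discriminant and constant term of $\chi_\phi$ are therefore nonzero rational polynomials in the mixed periods, and every very general class is regular.

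\begin{lemma}\label{lem:orbit}
Let $\phi$ be regular.
\begin{enumerate}
\item If $\chi_\psi=\chi_\phi$, then $\psi\in G\phi$.
\item The roots of $\chi_\phi$ have sum $\phi^2/2$.
\item The stabilizer $H_\phi\subset G$ is generated by unipotent one-parameter subgroups, and its Lie algebra projects nontrivially to both factors.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $P_\phi v\cdot w=v\cdot P_\phi w$. Hence the generalized eigenspaces of $P_\phi$ in $V\otimes\CC$ are mutually orthogonal, and each is a symplectic plane. Alternating forms on a plane are proportional, so $P_\phi$ is scalar on each of them. Choose a symplectic basis in each eigenspace, taking real bases for real roots and conjugate bases for conjugate roots. Do the same for $P_\psi$. Matching these bases gives an element of $\Sp(V)$ that conjugates $P_\phi$ to $P_\psi$.

We may thus assume that $P_\phi=P_\psi$. Then $F_\phi$ and $F_\psi$ pull back the form on $V'$ to the same form on $V$, which is nondegenerate since the roots are nonzero. Both maps are therefore injective, and $F_\psi F_\phi^{-1}$ is an isometry between two symplectic subspaces of $V'$. Extending it over the orthogonal complements proves (1).

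By (1), the orbit of $\phi$ contains a split class. Part (2) now follows from $\phi_{M,N}^2=2\tr(MN^T)$.

A pair $(\gamma,\gamma')$ fixes $\phi$ exactly when $\gamma'F_\phi=F_\phi\gamma$. This forces $\gamma$ to commute with $P_\phi$. Conversely, any such $\gamma$ determines $\gamma'$ on $F_\phi(V)$, and $\gamma'$ is an arbitrary symplectic map on the orthogonal complement. Thus
\[H_\phi\cong\SL(2,\RR)^{r_1}\times\SL(2,\CC)^{r_2}\times\Sp(2h-2g,\RR),\]
where $\chi_\phi$ has $r_1$ real roots and $r_2$ pairs of nonreal roots. Each $\SL(2)$ factor acts nontrivially on both $V$ and $V'$. This proves (3).
\end{proof}

\subsection{Integral orbits}

We use the following consequence of Ratner's orbit closure theorem \cite{Ratner} and of Shah's description of the closure \cite[Proposition 3.2]{Shah}.

\begin{theorem}[Ratner, Shah]\label{thm:ratner}
Let $G$ and $\Gamma$ be as above, and let $H\subset G$ be a closed subgroup generated by unipotent one-parameter subgroups. If $H$ is contained in no proper algebraic subgroup of $G$ defined over $\QQ$, then $\Gamma H$ is dense in $G$.
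\end{theorem}

\begin{proposition}\label{prop:dense}
If $\phi$ is very general, then $\Gamma\phi$ is dense in $G\phi$.
\end{proposition}

\begin{proof}
Let $\mathfrak l$ be the Lie algebra of an algebraic subgroup that is defined over $\QQ$ and contains $H_\phi$. It is cut out by rational linear equations, and it contains
\[\mathfrak h_\phi=\{(\xi,\xi')\in\mathfrak{sp}(V)\oplus\mathfrak{sp}(V'):\xi'F_\phi=F_\phi\xi\}.\]
Let $\Bbbk\subset\RR$ be the field generated by the mixed periods of $\phi$. The equations for $\mathfrak h_\phi$ are linear over $\Bbbk$, so this space has a basis with coordinates in $\Bbbk$.

Let $\gamma$ be a rational point of $G$. The mixed periods of $\gamma\phi$ are again algebraically independent generators of $\Bbbk$. There is therefore an automorphism of $\Bbbk$ taking the periods of $\phi$ to those of $\gamma\phi$. It takes a basis of $\mathfrak h_\phi$ to a basis of $\mathfrak h_{\gamma\phi}$, and it preserves the equations for $\mathfrak l$. Hence
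\[\operatorname{Ad}(\gamma)\,\mathfrak h_\phi=\mathfrak h_{\gamma\phi}\subset\mathfrak l.\]
Rational points are dense in $G$, so $\mathfrak l$ contains the ideal generated by $\mathfrak h_\phi$. The two summands of the Lie algebra of $G$ are simple, so this ideal is the whole Lie algebra by Lemma \ref{lem:orbit}(3). Since $G$ is connected, Theorem \ref{thm:ratner} applies to $H_\phi$. It follows that $\Gamma\phi=\Gamma H_\phi\phi$ is dense in $G\phi$.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Exchange the factors if necessary so that $g\leq h$. Write $[\omega]=(a,b,\phi_{M^0,N^0})$ and $\alpha=(a,b,\phi)$. The hypothesis $\alpha^2>[\omega]^2$ says that
\[\phi^2/2>\tr(M^0(N^0)^T).\]
The class $\phi$ is regular, so the left side is the sum of the roots of $\chi_\phi$. Proposition \ref{prop:spectrum} gives a symplectic class $(a,b,\psi)$ with $\chi_\psi=\chi_\phi$. By Lemma \ref{lem:orbit}, we have $\psi\in G\phi$. Since $\cC$ is open, Proposition \ref{prop:dense} gives $\gamma\in\Gamma$ such that $(a,b,\gamma\phi)$ is symplectic. As $\gamma$ is induced by a diffeomorphism preserving both areas, $\alpha$ is symplectic as well.
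\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
There is an adapted form $\omega$ with areas $a,b$ and $[\omega]^2<\alpha^2$. This follows from Proposition \ref{prop:positive} if $a,b>0$, from Proposition \ref{prop:negative} if $a\leq0$, and from Proposition \ref{prop:negative} with the factors exchanged if $b\leq0$. Now apply Theorem \ref{thm:transfer}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:density}]
By Theorem \ref{thm:main}, the cone $Z=\cU\setminus\cC$ lies in a countable union of algebraic hypersurfaces. This gives the first statement.

The closure of $Z$ lies in $Z\cup\partial\cU$, so it also has measure zero. Its intersection with the closed unit ball is compact, and hence has Jordan content zero. After rescaling, we find that $Z$ contains $o(R^{b_2(X)})$ integral classes of norm at most $R$. The nonempty open cone $\cU$ contains at least a positive constant times $R^{b_2(X)}$ such classes when $R$ is large.
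\end{proof}

\end{document}
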